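\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
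\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Associated K3 surfaces and rationality over non closed fields]{Rational points of associated K3 surfaces and the rationality of cubic fourfolds over non closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Staglian\`o proved that complex cubic fourfolds of discriminant $42$ are rational. We extend their theorem to every field $k$ of characteristic zero: a smooth cubic fourfold with a Galois invariant class of discriminant $26$, $38$ or $42$ has an associated K3 surface over $k$, and it is $k$-rational as soon as this surface has a $k$-point. Over the real numbers the condition is also necessary, and such a cubic is rational if and only if its real locus is connected. Over finite fields of large characteristic these cubics are always rational.
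\end{abstract}

\maketitle

\section*{Introduction}

The picture of the rationality problem for complex cubic fourfolds has changed quickly. The very general cubic is irrational \cite{KKPY}, and the cohomology of a rational one must come from a K3 surface \cite{Guere}. According to the preprint \cite{OpenAI}, the very general member of the Hassett divisor $\mathcal C_d$ is irrational for every large admissible $d$, although it has an associated K3 surface. On the positive side, the divisors known to consist of rational cubics are $\mathcal C_{14}$, which goes back to Fano \cite{Fano}, then $\mathcal C_{26}$ and $\mathcal C_{38}$ \cite{RS1}, and finally $\mathcal C_{42}$, which is the main theorem of Russo and Staglian\`o in \cite{RS}.

The last three results are statements over $\CC$. For a cubic defined over a subfield $k$ they give rationality over some unspecified finite extension of $k$. The reason is that the birational map depends on the choice of a surface $S_d\subset X$ in a two dimensional family. Moreover these surfaces are only known to exist when $X$ is general in $\mathcal C_d$.

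Here we remove the assumption that the ground field is algebraically closed. Let $X$ be any smooth cubic fourfold over a field $k$ of characteristic zero, with a Galois invariant class of discriminant $d=26$, $38$ or $42$. We show that the K3 surfaces associated to $X$ by Hassett \cite{Hassett} have canonical models over $k$, and we prove in Theorem \ref{main} that
\begin{center}
\emph{if an associated K3 surface has a $k$-point, then $X$ is $k$-rational.}
\end{center}
For $k=\CC$ and $d=42$ this is \cite[Theorem 5.12]{RS}. For $k=\RR$ the converse holds too, and both conditions are equivalent to the connectedness of $X(\RR)$, see Theorem \ref{real}. There are real cubics of discriminant $42$ for which they fail, so the hypothesis cannot be dropped. It holds automatically over almost all completions of a number field, and we also obtain unconditional rationality over finite fields of large characteristic. Over $\CC$ the theorem gives an equivariant refinement of the result of \cite{RS}, see Corollary \ref{equivariant}.

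The geometric point is to identify the parameter space of the surfaces $S_d$ in a very general $X\in\mathcal C_d$. For $d=26$ Farkas and Verra \cite{FV14} showed that it is birational to the associated K3 surface. For $d=42$ they proved the analogous statement for scrolls of degree nine \cite{FV22}, but these scrolls are not the surfaces which give rationality. We treat the nodal surfaces $S_{42}$ of degree nine and sectional genus two by attaching to each of them a sheaf of rank three in the Kuznetsov component of $X$, from which the surface can be recovered. We then prove that any two dimensional family of such sheaves is irreducible and birational to an associated K3 surface. Irreducibility is what allows the family to descend to the field of definition of the generic cubic. This part adapts two arguments of Mukai \cite{Mukai}: his computation of the class of the diagonal, and his inequality for $\Ext^1$. The second was applied to semirigid complexes on K3 surfaces of Picard rank one by Bayer and Bridgeland \cite{BB}. Finally, we extend the K3 surfaces over the whole parameter space of marked cubics, and we apply the specialisation theorem of Kontsevich and Tschinkel \cite{KT} on the total space of this family.

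Let us be explicit about the limits of these results. We use the complex constructions of \cite{RS1,Explicit,RS}, including their computer-aided parts, in the form stated in Theorem \ref{input}. We obtain no new rational cubic over $\CC$; in particular we do not settle the rationality of cubics of discriminant $62$. We prove the necessity of a rational point only over $\RR$, and our bound on the characteristic is not explicit.

\section{Preliminaries}

\subsection{Marked cubic fourfolds and their associated K3 surfaces}
All cubic fourfolds are smooth, $h$ is the hyperplane class, and $d\in\{26,38,42\}$.

\begin{defin}\label{marking}
A \emph{marked cubic fourfold of discriminant $d$} over a perfect field $k$ is a pair $(X,\gamma)$, where $X\subset\PP^5_k$ is a cubic fourfold and $\gamma$ is the numerical class of a $2$-cycle on $X_{\bar k}$, fixed by $\Gal(\bar k/k)$, with
\[
(\gamma\cdot h^2,\ \gamma^2)=(7,25),\ (10,46),\ (9,41)\qquad\text{for }d=26,\ 38,\ 42\text{ respectively.}
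\]
\end{defin}

The lattice $\langle h^2,\gamma\rangle$ has discriminant $d$. In characteristic zero it is primitive in the middle cohomology, because $d$ is squarefree. Conversely, every labelling of discriminant $d$ in the sense of \cite{Hassett} contains such a class. It is unique for $d=26,38$. For $d=42$ there are two, namely $\gamma=3h^2+\kappa$ and $\gamma'=3h^2-\kappa$, where $\kappa\cdot h^2=0$ and $\kappa^2=14$.

If $k\subseteq\CC$, we put $L_X=\langle h^2,\gamma\rangle^\perp\subset H^4(X_\CC,\ZZ(2))$, endowed with the opposite of the intersection form. A \emph{polarized K3 surface of degree $d$} over $k$ is a K3 surface $Y$ over $k$ with a Galois invariant ample class $H\in\Pic(Y_{\bar k})$ of square $d$. We put $L_Y=H^\perp\subset H^2(Y_\CC,\ZZ(1))$.

\begin{defin}\label{associated}
Let $k\subseteq\CC$. A polarized K3 surface $(Y,H)$ of degree $d$ is \emph{associated to $(X,\gamma)$ over $k$} if there is a Hodge isometry $\varphi:L_X\to L_Y$ such that $\varphi\otimes\ZZ_\ell$ is $\Gal(\bar k/k)$-equivariant for every prime $\ell$.
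\end{defin}

\subsection{The parameter space of marked cubics}\label{parameter}
Let $\mathcal V\subset\PP^{55}_\QQ$ be the space of smooth cubics and let $F(X)$ be the variety of lines of $X$. The Abel--Jacobi map $\alpha:H^4(X,\ZZ)\to H^2(F(X),\ZZ)$ is an isomorphism of Hodge structures \cite{BD}. The Hilbert polynomial of $\alpha(\gamma)$ for the Pl\"ucker polarization determines, and is determined by, the pair $(\gamma\cdot h^2,\gamma^2)$. Since integral Hodge classes on $X$ are algebraic \cite{VoisinHodge}, marked cubics are parametrized by an open and closed subscheme $\mathcal T_d$ of the relative Picard scheme of the varieties $F(X)$ over $\mathcal V$. It is of finite type over $\QQ$.

The period map of $\mathcal V$ is a submersion, so $\mathcal T_d$ is smooth of dimension $54$. It is geometrically irreducible, because the moduli space of marked cubics of discriminant $d$ is irreducible \cite[Sections 3 and 5]{Hassett}. We put $\KK=\QQ(\mathcal T_d)$. A very general complex point $(X,\gamma)$ of $\mathcal T_d$ defines an embedding $\KK\subset\CC$, and $X$ is then the complexification of the generic cubic $X_\KK$. For such a point, $L_X$ is the transcendental lattice of $X$.

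\subsection{The surfaces $S_d$ and the birational maps they define}
We collect the results over $\CC$ on which we rely. See \cite{RS1,Explicit} and \cite[Section 3 and Table 1]{RS} for $d=26,38$, and \cite[Proposition 5.6, Remark 5.8, Theorems 5.9 and 5.12]{RS}, with their proofs, for $d=42$. The surfaces $S_{26}$ and $S_{38}$ come from \cite{FV14} and \cite{Nuer}.

\begin{thm}\label{input}
There is an irreducible variety of dimension $56$ of pairs $S\subset X\subset\PP^5_\CC$, dominating $\mathcal C_d$, whose general member has the following properties. The class $[S]$ is a marking of discriminant $d$, and:
\begin{enumerate}[(i)]
\item If $d=26$, then $S$ is a rational scroll of degree $7$ with three nodes, and $|H^0(\I_S^2(5))|$ defines a birational map $X\map\PP^4$.
\item If $d=38$, then $S$ is a smooth linearly normal rational surface of degree $10$ and sectional genus $6$, its ideal is generated by cubics, and $|H^0(\I_S^2(5))|$ defines a birational map $X\map\PP^4$.
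\item If $d=42$, then $S$ is cut out by cubics and is smooth except for five nodes. Its normalization $\nu:\widetilde S\to S$ is a quintic del Pezzo surface, and $\nu^*\Oo(1)$ is the very ample class of plane quintics with four double points. Through a general point of $\PP^5$ there passes a twisted cubic which is $8$-secant to $S$. The system $|H^0(\I_S^3(8))|$ defines a birational map from $X$ onto a smooth linear section $W\subset\PP^7$ of $\mathbb G(1,4)$.
\end{enumerate}
\end{thm}

We call a surface $S\subset X$ with these properties \emph{good}. The notion is algebraic, so it is preserved by field automorphisms of $\CC$. Since $\mathcal T_d$ is geometrically irreducible, a very general $(X,\gamma)$ contains a two dimensional family of good surfaces of class $\gamma$.

\begin{lem}\label{goodrational}
Let $S\subset X$ be defined over $k\subseteq\CC$, with $S_\CC$ good. Then $X$ is $k$-rational.
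\end{lem}
\begin{proof}
The linear systems in Theorem \ref{input} are defined over $k$, which settles $d=26,38$. For $d=42$ we obtain a $k$-birational map onto a fourfold $W\subset\PP^7_k$. The planes in $W_\CC$ consist of a one dimensional family and of one isolated plane $\Pi$, and the projection from $\Pi$ is birational onto $\PP^4$, see \cite{Todd} and \cite[Section 3]{DIM}. Thus $\Pi$ is defined over $k$, and $W$ is $k$-rational.
\end{proof}

\subsection{Specialisation of rationality}

\begin{lem}\label{special}
Let $Z$ be a smooth irreducible variety over $\QQ$, and let $\mathcal X\to Z$ be a smooth projective morphism whose generic fibre is rational over $\QQ(Z)$. Then every fibre $\mathcal X_z$ is rational over the residue field of $z$.
\end{lem}
\begin{proof}
By \cite[Theorem 1]{KT} this holds when the base is a smooth curve over any field of characteristic zero. A regular system of parameters of $\Oo_{Z,z}$ joins the generic point to $z$ by a chain of discrete valuation rings. Each of them is a local ring of a smooth curve over a finitely generated field, so the result follows by induction.
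\end{proof}

\section{Two dimensional families in the Kuznetsov component}

\subsection{Complexes with few deformations on a K3 surface}
In this subsection and in the next one, $Y_0$ is a complex K3 surface with $\Pic(Y_0)=\ZZ H$ and $H^2$ squarefree, and $T(Y_0)$ is its transcendental lattice. Stability means Gieseker stability, and $v(A)$ is the Mukai vector of $A$.

The algebraic Mukai lattice of $Y_0$ has squarefree discriminant, so a primitive isotropic vector $v$ has pairing $1$ with some algebraic class. Suppose that $v$ has positive rank or is the class of a point. Then the moduli space $M(v)$ is a K3 surface with a universal sheaf $\mathcal U$. This sheaf induces a derived equivalence, and $\ch_2(\mathcal U)$ induces a Hodge isometry $\theta:T(Y_0)\to T(M(v))$, see \cite{Mukai} and \cite[Chapters 10 and 16]{Huy}.

\begin{lem}\label{factors}
Let $E\in D^b(Y_0)$ satisfy $\ext^1(E,E)=2$. Let $A_1,\dots,A_m$ be the semistable sheaves obtained by taking the cohomology sheaves of $E$, then the factors of their torsion filtrations, and then the Harder--Narasimhan factors. With at most one exception, each $A_i$ is a direct sum of copies of a rigid stable sheaf determined by $v(A_i)$. The exceptional factor is stable, with primitive isotropic Mukai vector.
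\end{lem}
\begin{proof}
Let $A\to E'\to A'$ be an exact triangle with $\Hom(A,A')=0$. Then Mukai's inequality
\[
\ext^1(A,A)+\ext^1(A',A')\le\ext^1(E',E')
\]
holds. Indeed, in the spectral sequence computing $\Ext^*(E',E')$, the only differentials involving $\Ext^1(A,A)\oplus\Ext^1(A',A')$ start from $\Hom(A,A')$ or end in its dual $\Ext^2(A',A)$. The inequality applies to each step of the three filtrations, and gives $\sum\ext^1(A_i,A_i)\le2$.

Since the Picard rank is one, the stable factors of $A_i$ have proportional Mukai vectors. If $v(A_i)^2<0$, they all have the same Mukai vector, of square $-2$. There is only one stable sheaf with this vector and it is rigid, so $A_i$ is a direct sum of copies of it.

If $v(A_i)^2\ge0$, the equality $\ext^1(A_i,A_i)=v(A_i)^2+2\hom(A_i,A_i)$ shows that $A_i$ is simple, $v(A_i)^2=0$ and $\ext^1(A_i,A_i)=2$. This happens for at most one index. Non isomorphic stable factors of $A_i$ have no extensions between them, so all its stable factors are isomorphic to one sheaf $A$. If there were more than one, a composition $A_i\twoheadrightarrow A\hookrightarrow A_i$ would not be a scalar. Hence $A_i$ is stable. Finally, if $v(A_i)=nv$ with $v$ primitive and $n>1$, then $A_i$ would be orthogonal to all the sheaves in $M(v)$. This is impossible because $\mathcal U$ induces an equivalence.
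\end{proof}

\subsection{The class of the diagonal}

\begin{prop}\label{familyK3}
Let $B$ be a smooth quasi-projective scheme of pure dimension two over $\CC$, not assumed connected, and let $\mathcal E$ be a perfect complex on $Y_0\times B$. Suppose that:
\begin{enumerate}[(i)]
\item $\Ext^*(E_b,E_{b'})=0$ for $b\ne b'$;
\item $\Ext^i(E_b,E_b)$ has dimension $1,2,1$ for $i=0,1,2$, and vanishes otherwise;
\item the Kodaira--Spencer maps $T_bB\to\Ext^1(E_b,E_b)$ are bijective.
\end{enumerate}
Then $B$ is irreducible, and birational to $M(v)$ for some primitive isotropic vector $v$.
\end{prop}
\begin{proof}
Let $\overline B$ be a smooth projective compactification of $B$, and let $N\subset H^2(\overline B,\QQ)$ be the orthogonal complement of the divisor classes. Extend $[\mathcal E]$ to a class $e\in K_0(Y_0\times\overline B)$. The component of $\ch(e)$ in $H^*(Y_0,\QQ)\otimes N$ is a sum of Hodge classes, so it lies in $T(Y_0)\otimes N$. We regard it as a morphism of Hodge structures
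\[
z:T(Y_0)_\QQ\to N,
\]
and denote by $z^t$ its adjoint. Classes supported over a curve of $\overline B$ do not contribute to $z$. Thus $N$ and $z$ do not change when we shrink $B$ or blow up $\overline B$.

The component of $\ch_2(e)$ in $H^2(\Oo_{Y_0})\otimes H^0(\Omega^2_{\overline B})$ is a holomorphic two form on $\overline B$. Computing $\ch_2$ by the Atiyah class shows that its value at $b\in B$ is, up to a nonzero constant, the pull-back of the Serre duality pairing on $\Ext^1(E_b,E_b)$, see \cite[Chapter 10]{HL}. By (iii) this form is nonzero on every component of $\overline B$. In particular every component has $p_g>0$, and $z\ne0$.

Let $\mathcal E_1,\mathcal E_2$ be the two pull-backs of $\mathcal E$ to $Y_0\times B\times B$, and let $\mathcal P$ be the derived direct image of $R\mathcal Hom(\mathcal E_1,\mathcal E_2)$ on $B\times B$. By (i) it is supported on the diagonal $\Delta$. By (ii), near a point of $\Delta$ it is represented by a complex
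\[
\Oo\xrightarrow{(a_1,a_2)}\Oo^{\oplus2}\longrightarrow\Oo
\]
in degrees $0,1,2$, whose maps vanish along $\Delta$. The differential of $(a_1,a_2)$ is the obstruction to deforming the identity of $E_b$, that is, the difference of the two Kodaira--Spencer maps. By (iii), $a_1$ and $a_2$ generate the ideal of $\Delta$. The second map is therefore $u\cdot(a_2,-a_1)$ for some function $u$, which is a unit because the support of $\mathcal P$ has codimension two. Hence $\ch_2(\mathcal P)=[\Delta]$ in the rational Chow group of $B\times B$.

Now apply the same construction to $e$. The resulting class on $\overline B\times\overline B$ has $\ch_2$ equal to the diagonal plus a cycle supported outside $B\times B$, and this last cycle has no component in $N\otimes N$. Taking the components in $N\otimes N$ in the Grothendieck--Riemann--Roch formula, we obtain
\begin{equation}\label{diagonal}
z\circ z^t=\id_N.
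\end{equation}
Thus $z^t$ embeds $H^{2,0}(\overline B)$ in the one dimensional space $H^{2,0}(Y_0)$. Since every component of $\overline B$ has $p_g>0$, the scheme $B$ is irreducible.

The filtrations of Lemma \ref{factors} are canonical, so they exist over the generic point of $B$. After shrinking $B$, their factors are flat families $\mathcal A_i$ of semistable sheaves, and $[\mathcal E]=\sum\pm[\mathcal A_i]$. A non exceptional family is the exterior product of a fixed sheaf on $Y_0$ and a vector bundle on $B$, and it does not contribute to $z$. As $z\ne0$, there is exactly one exceptional family. Up to a line bundle on $B$, it is the pull-back of $\mathcal U$ by a morphism $\pi:B\to M(v)$, which we may assume to extend to $\overline B$. Therefore $z=\pm\pi^*\circ\theta$, and $\pi$ is dominant because it does not kill the two form of $M(v)$.

Since $\theta$ is an isometry, \eqref{diagonal} becomes $\pi^*\pi_*=\id_N$. Applying $\pi_*$ gives $\deg(\pi)\,\pi_*=\pi_*$ on $N$, where $\pi_*\neq 0$. Hence $\deg(\pi)=1$.
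\end{proof}

\subsection{Families of sheaves on a cubic fourfold}
The Kuznetsov component $\Ku(X)$ consists of the objects $G\in D^b(X)$ such that $G$, $G(-1)$ and $G(-2)$ have no cohomology. Its Serre functor is the shift by $2$. For a very general $(X,\gamma)\in\mathcal T_d(\CC)$ there is a Fourier--Mukai equivalence $\Ku(X)\simeq D^b(Y_0)$ with $Y_0$ a K3 surface, inducing a Hodge isometry $L_X\simeq T(Y_0)$ \cite{AT}. In particular $Y_0$ has Picard rank one and degree $d$.

\begin{cor}\label{familyX}
Let $(X,\gamma)\in\mathcal T_d(\CC)$ be very general. Let $\{G_b\}_{b\in B}$ be a flat family of sheaves in $\Ku(X)$, with $B$ smooth, quasi-projective and of pure dimension two. Suppose that $\chi(G_b,G_{b'})=0$ for all $b,b'$, that each $G_b$ is simple, and that $\Hom(G_b,G_{b'})=0$ for $b\ne b'$.

Then $B$ is irreducible and birational to a K3 surface $Y$ of Picard rank one and degree $d$. Moreover there is a Hodge isometry $L_X\simeq L_Y$ induced by an algebraic correspondence with rational coefficients.
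\end{cor}
\begin{proof}
By Serre duality in $\Ku(X)$, the groups $\Ext^i(G_b,G_{b'})$ vanish for $i>2$, and $\Ext^2(G_b,G_{b'})$ is dual to $\Hom(G_{b'},G_b)$. Together with $\chi=0$ this gives (i) and (ii) of Proposition \ref{familyK3}. The morphism from $B$ to the algebraic space of simple sheaves on $X$ is injective, hence generically an immersion. So (iii) holds on a dense open subset of $B$. It remains to transport the family to $Y_0$ by the Fourier--Mukai equivalence, and to take $Y=M(v)$.
\end{proof}

The condition on $\chi$ is easy to check. We have $h^4=3$ and
\[
\td(X)=1+\tfrac32h+\tfrac54h^2+\tfrac34h^3+\tfrac13h^4.
\]
For $G\in\Ku(X)$ write $\ch(G)=c+\xi$, where $c\in\QQ[h]$ and $\xi\in H^4(X,\QQ)$ is primitive. The three equations $\chi(G(-i))=0$, $i=0,1,2$, determine $c$ from the rank and from $c_1$. If $G$ has rank $a-b$ and $c_1(G)=bh$, the solution is $c=(a-be^{-h})(1-\frac13h^2+\frac1{12}h^4)$, and Riemann--Roch gives
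\begin{equation}\label{euler}
\chi(G,G)=\xi^2-\tfrac23(a^2+ab+b^2).
\end{equation}
The primitive part of $\gamma$ has square $d/3$.

\section{Associated K3 surfaces as parameter spaces of good surfaces}

\subsection{The ideal sheaf of $S_{38}$}

\begin{lem}\label{sheaf38}
Let $S\subset X$ be good, with $d=38$, and put $G_S=\I_{S/X}(2)$. Then $G_S\in\Ku(X)$ and $\chi(G_S,G_S)=0$. The sheaf $G_S$ is simple, and $\Hom(G_S,G_{S'})=0$ for every good surface $S'\ne S$.
\end{lem}
\begin{proof}
For $t=0,1,2$ we have $\chi(\Oo_S(t))=1,6,21=h^0(\Oo_X(t))$ and $h^2(\Oo_S(t))=0$. Also $h^1(\Oo_S(t))=0$: for $t=0$ because $S$ is rational, for $t=1$ by linear normality, and for $t=2$ by restriction to a hyperplane section. Since $S$ lies on no quadric, the restriction maps $H^0(\Oo_X(t))\to H^0(\Oo_S(t))$ are bijective, so $G_S\in\Ku(X)$. Formula \eqref{euler} with $(a,b)=(3,2)$ gives $\chi(G_S,G_S)=0$. Finally, a morphism between two such ideal sheaves is the multiplication by a constant.
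\end{proof}

\subsection{A sheaf of rank three attached to $S_{42}$}
Let $S\subset X$ be good, with $d=42$. The surface $S$ lies on no quadric, since such a quadric would contain all the $8$-secant twisted cubics. On $\widetilde S$ we write
\[
D=\nu^*h=-K_{\widetilde S}+f,
\]
where $|f|$ is the pencil of conics through the four base points. Then $D\cdot f=2$ and $-K_{\widetilde S}\cdot D=7$. Put $\mathcal L=\nu_*\Oo_{\widetilde S}(f)$ and let $s_0,s_1$ be a basis of $H^0(\mathcal L)$.

\begin{lem}\label{pencil}
The map $(s_0,s_1):\Oo_X^{\oplus2}\to\mathcal L$ is surjective, and the induced map $H^0(\Oo_X(1))^{\oplus2}\to H^0(\mathcal L(1))$ is bijective.
\end{lem}
\begin{proof}
We claim that the two preimages of a node lie on different members of $|f|$. A member of $|f|$ is embedded by $|D|$ as a reduced plane conic, and $\nu$ is a linear projection. If $\nu$ identified two points of this conic, it would map the conic two to one onto a line. This is impossible, since $\nu$ is injective outside a finite set. The claim gives the surjectivity at the nodes, and elsewhere it holds because $|f|$ has no base points.

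The class $f+D$ is ample on $\widetilde S$, and $h^0(f+D)=12$ by Riemann--Roch. So it suffices to prove that the second map is injective. Suppose that $s_0l_0+s_1l_1=0$ for linear forms $l_0,l_1$, not both zero. Then
\[
\nu^*l_0=s_1t,\qquad \nu^*l_1=-s_0t,\qquad\text{with } 0\ne t\in H^0(-K_{\widetilde S}).
\]
Thus $l_0$ and $l_1$ are independent and define a subspace $P\simeq\PP^3$. It contains the scheme theoretic image $\overline C$ of the anticanonical curve $C=\{t=0\}$.

At the two preimages of a node the ratio $(s_0:s_1)$ takes different values. Hence both $l_0$ and $l_1$ vanish at the node, and both preimages lie on $C$. So the inclusion $\Oo_{\overline C}\subset\nu_*\Oo_C$ has a cokernel of finite length at least five. As $\chi(\Oo_C)=0$, the curve $\overline C$ is locally Cohen--Macaulay of degree $7$, with $p_a(\overline C)\ge6$.

The cubics through $S$ cut on $P$ a linear system whose base locus $S\cap P$ has dimension one. Two general members of this system link $\overline C$ to a locally Cohen--Macaulay curve $C'$ of degree $2$. The liaison formula gives $p_a(C')=p_a(\overline C)-5\ge1$. But a curve of degree $2$ has $p_a\le0$, a contradiction.
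\end{proof}

Let $\mathcal N$ be the kernel of $\Oo_X^{\oplus2}\to\mathcal L$. Line bundles on $X$ have no intermediate cohomology, so duality for the finite morphism $\widetilde S\to X$ gives
\begin{equation}\label{extN}
\Ext^1(\mathcal N(1),\Oo_X(t))\simeq\Ext^2(\mathcal L(1),\Oo_X(t))\simeq H^0(\widetilde S,(t+1)D),
\end{equation}
compatibly with the multiplication by forms. For $t=-1$ the section $1$ defines a non split extension
\begin{equation}\label{defG}
0\to\Oo_X(-1)\to G_S\to\mathcal N(1)\to0.
\end{equation}

\begin{prop}\label{sheaf42}
We have $G_S\in\Ku(X)$ and $\chi(G_S,G_S)=0$. The sheaf $G_S$ is simple, and $\Hom(G_S,G_{S'})=0$ for every good surface $S'\ne S$.
\end{prop}
\begin{proof}
The sheaves $\mathcal L$ and $\mathcal L(1)$ have no higher cohomology. By Lemma \ref{pencil}, $\mathcal N$ and $\mathcal N(1)$ have no cohomology, and then neither do $G_S(-1)$ and $G_S$. Since $\mathcal L(-1)=\nu_*\omega_{\widetilde S}$, the only nonzero cohomology group of $\mathcal N(-1)$ is $H^3\simeq\CC$. The connecting map $H^3(\mathcal N(-1))\to H^4(\Oo_X(-3))$ is the Serre pairing with the class of \eqref{defG}, so it is bijective. Hence $G_S(-2)$ has no cohomology either, and $G_S\in\Ku(X)$.

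The sheaf $G_S$ has rank $3$, $c_1=h$ and $\ch_2=\frac32h^2-[S]$. Formula \eqref{euler} with $(a,b)=(4,1)$ gives $\chi(G_S,G_S)=14-14=0$.

Apply $\Hom(-,\Oo_X(t))$ to \eqref{defG}. By \eqref{extN} the connecting map is the restriction $H^0(\Oo_X(t+1))\to H^0(\widetilde S,(t+1)D)$, which is injective for $t\le1$. As $\mathcal N$ equals $\Oo_X^{\oplus2}$ outside $S$, we get
\[
\Hom(G_S,\Oo_X(-1))=0,\qquad\Hom(G_S,\Oo_X(1))\simeq\CC^2.
\]
The evaluation map $G_S\to\Oo_X(1)^{\oplus2}$ has kernel $\Oo_X(-1)$ and cokernel $\mathcal L(1)$.

Consequently a morphism $u:G_S\to G_{S'}$ induces a constant endomorphism $m$ of $\Oo_X(1)^{\oplus2}$, and a morphism $\bar u:\mathcal L\to\mathcal L'$ which acts as $m$ on global sections. If $S\ne S'$, then $\bar u=0$, because these are pure sheaves with distinct irreducible supports. If $S=S'$, then $\bar u$ is a scalar, and we subtract this scalar from $u$. In both cases we are reduced to $m=0$. Then $u$ takes values in $\Oo_X(-1)$, so $u=0$.
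\end{proof}

\subsection{The surface of good surfaces in the generic cubic}

\begin{thm}\label{generic}
Let $\KK\subset\CC$ be defined by a very general point $(X,\gamma)\in\mathcal T_d(\CC)$. There is a polarized K3 surface $Y_\KK$, associated to $(X_\KK,\gamma)$ over $\KK$, such that $X_\KK$ is rational over the function field $\KK(Y_\KK)$. The isometry $\varphi:L_X\to L_Y$ is induced by an algebraic correspondence.
\end{thm}
\begin{proof}
We first find an irreducible closed surface $B\subset\Hilb_X$ with the following properties: its general point is a good surface; it is invariant under $\Aut(\CC/\KK)$; and it is birational to a K3 surface $Y$ having a Hodge isometry $\varphi:L_X\to L_Y$ induced by an algebraic correspondence.

Let $d=26$. By \cite[Section 6]{Hassett} we have $F(X)\simeq Y^{[2]}$ for a K3 surface $Y$ of degree $26$, and the Abel--Jacobi map induces $\varphi$. The exceptional curves of the Hilbert--Chow morphism are parametrized by $Y$, and each of them sweeps out a scroll in $X$. By \cite{FV14} this construction identifies the universal K3 surface, birationally, with the moduli space of the pairs in Theorem \ref{input}(i). Let $B$ be the closure of this family of scrolls. The group $\Aut(\CC/\KK)$ acts trivially on $\Pic(F(X))$, so it preserves the Hilbert--Chow contraction, and hence $B$.

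Let $d=38$ or $42$. Take for $B$ any irreducible closed surface in $\Hilb_X$ whose general point is a good surface of class $\gamma$. The sheaves $G_S$ are constructed canonically from $S$; for $d=42$ note that $\mathcal L=\nu_*\omega_{\widetilde S}(1)$. So they form a flat family over a dense open subset of $B$, and their Chern character depends only on $\gamma$. By Lemma \ref{sheaf38} and Proposition \ref{sheaf42}, Corollary \ref{familyX} applies and provides $Y$ and $\varphi$. An element $\tau\in\Aut(\CC/\KK)$ fixes $\gamma$, so the general point of $B^\tau$ is again a good surface of class $\gamma$. If $B^\tau\ne B$, Corollary \ref{familyX} would apply to the union of two disjoint open subsets of $B$ and $B^\tau$, which is not irreducible. Hence $B^\tau=B$.

In all cases $B$ descends to a surface $B_\KK\subset\Hilb_{X_\KK}$. The minimal model of $B$ is unique, so it descends to a K3 surface $Y_\KK$ birational to $B_\KK$. The ample generator $H$ of $\Pic(Y)$ is Galois invariant. A very general complex point of $B$ embeds $\KK(B_\KK)$ in $\CC$, and the generic surface of the family becomes good under this embedding. By Lemma \ref{goodrational}, $X_\KK$ is rational over $\KK(B_\KK)=\KK(Y_\KK)$.

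It remains to show that $\varphi$ is equivariant. Being algebraic, it has as Galois conjugates other Hodge isometries $L_X\to L_Y$. The transcendental lattice $L_Y$ has odd rank, so its only Hodge isometries are $\pm1$ \cite[Chapter 3, Corollary 3.5]{Huy}. Thus each conjugate is $\pm\varphi$. The Galois group fixes $h^2$, $\gamma$ and $H$, so it acts trivially on the discriminant groups of $L_X$ and $L_Y$. These are isomorphic to $\ZZ/d$, on which $-1$ is not the identity. Hence the sign is always $+$.
\end{proof}

\section{Rationality of marked cubic fourfolds over the ground field}

\subsection{The family of associated K3 surfaces}

\begin{prop}\label{family}
The surface $Y_\KK$ extends to a smooth family $\mathcal Y\to\mathcal T_d$ of polarized K3 surfaces, defined over $\QQ$. For $k\subseteq\CC$ and $t=(X,\gamma)\in\mathcal T_d(k)$, the fibre $\mathcal Y_t$ is associated to $(X,\gamma)$ over $k$.
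\end{prop}
\begin{proof}
Spread $Y_\KK$ out to a family $\mathcal Y_U$ over a dense open subset $U\subset\mathcal T_d$. The isometry $\varphi$ is algebraic and Galois invariant. So it extends to an isomorphism between the variations of Hodge structure formed by the lattices $L_X$ and $L_Y$ on $U(\CC)$, and to an isomorphism of the corresponding $\ell$-adic sheaves on $U$.

The first variation is defined on all of $\mathcal T_d(\CC)$, and its discriminant group is constant. Gluing it to $\ZZ H$, we extend the variation formed by the groups $H^2(\mathcal Y_t,\ZZ(1))$ from $U(\CC)$ to $\mathcal T_d(\CC)$. The primitive cohomology of a smooth cubic fourfold contains no Hodge class of square $2$ \cite{Voisin,Hassett}. Therefore, at every point of $\mathcal T_d(\CC)$, no Hodge class of square $-2$ is orthogonal to $H$. By the surjectivity of the period map, each of these Hodge structures is that of a K3 surface on which $H$ is ample.

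Let $\mathcal F$ be the moduli stack over $\QQ$ of polarized K3 surfaces of degree $d$. Let $\mathcal F'\to\mathcal F$ be the finite \'etale torsor of level $n$ structures, with $n$ large. Then $\mathcal F'$ is a separated algebraic space. By the Torelli theorem, each component of $\mathcal F'_\CC$ is open in a quotient of the period domain by a torsion free arithmetic group, see \cite{Rizov} and \cite[Chapter 6]{Huy}.

Put $U'=U\times_{\mathcal F}\mathcal F'$ and let $\mathcal T'$ be the normalization of $\mathcal T_d$ in $U'$. Since the local system extends, $\mathcal T'\to\mathcal T_d$ is an \'etale torsor. The period map of $\mathcal T'_\CC$ is algebraic by Borel's theorem \cite{Borel}, and we have seen that it takes values in $\mathcal F'_\CC$. So $U'\to\mathcal F'$ extends to $\mathcal T'$ over $\CC$. The domain of definition of a rational map commutes with field extensions, so it extends over $\QQ$. The extension is equivariant and defines a morphism $\mathcal T_d\to\mathcal F$, that is, the family $\mathcal Y$.

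By construction $\varphi$ extends to a Hodge isometry $\varphi_t$ at every complex point. As $\pi_1(U)\to\pi_1(\mathcal T_d)$ is surjective, it also extends to an isomorphism of $\ell$-adic sheaves on $\mathcal T_d$. Its stalk at a $k$-point is Galois equivariant.
\end{proof}

For a marked cubic $t=(X,\gamma)$ over any field of characteristic zero we write $Y(X,\gamma)=\mathcal Y_t$. The next result shows that these are all the associated surfaces.

\begin{prop}\label{unique}
Let $k\subseteq\CC$ and let $Y$ be associated to $(X,\gamma)$ over $k$. Then $Y$ is $k$-isomorphic to $Y(X,\gamma)$, or else $d=42$ and $Y$ is $k$-isomorphic to $Y(X,\gamma')$.
\end{prop}
\begin{proof}
Let $\varphi:L_X\to L_Y$ be the given isometry, let $t=(X,\gamma)$, and put $\psi=\varphi\circ\varphi_t^{-1}$. For a polarized K3 surface, the class $H/d$ determines a generator of the discriminant group of $H^\perp$. In terms of these generators $\psi$ is the multiplication by some $u\in\ZZ/d$ with $u^2=1$. If $d=26,38$, then $u=\pm1$. If $d=42$, then $u=\pm1$ or $u=\pm13$.

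Let $d=42$ and $t'=(X,\gamma')$. The discriminant group of $L_X$ is identified with that of $\langle h^2,\kappa\rangle$, and the marking selects the generator $g_t=h^2/3+\kappa/14$. Since $\mathcal T_{42}(\CC)$ is connected, the element $\varphi_t(g_t)\in\ZZ/42$ does not depend on $t$. On the other hand
\[
g_{t'}=h^2/3-\kappa/14=13\,g_t.
\]
Replacing $t$ by $t'$ therefore multiplies $u$ by $13$.

In all cases, after possibly replacing $t$ by $t'$ and $\psi$ by $-\psi$, we have $u=1$. Then $\psi$ extends to a Galois equivariant Hodge isometry of the full second cohomology groups, preserving the polarizations. By the Torelli theorem it comes from an isomorphism of polarized surfaces, which is defined over $\bar k$. An isomorphism of K3 surfaces is determined by its action on cohomology, so this one is defined over $k$.
\end{proof}

\subsection{The rationality criterion}

\begin{thm}\label{main}
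Let $k$ be a field of characteristic zero, and let $(X,\gamma)$ be a marked cubic fourfold of discriminant $26$, $38$ or $42$ over $k$. If the K3 surface $Y(X,\gamma)$ has a $k$-point, then $X$ is $k$-rational.

If $k\subseteq\CC$, then $(X,\gamma)$ has an associated K3 surface over $k$, and $X$ is $k$-rational as soon as one of its associated K3 surfaces has a $k$-point.
\end{thm}
\begin{proof}
The total space $\mathcal Y$ is smooth and irreducible over $\QQ$, with function field $\KK(Y_\KK)$. Pull back the universal cubic from $\mathcal T_d$ to $\mathcal Y$. The generic fibre of this family is rational by Theorem \ref{generic}. By Lemma \ref{special}, every fibre is rational over the residue field of the corresponding point of $\mathcal Y$. A $k$-point of $Y(X,\gamma)$ is a $k$-point of $\mathcal Y$ over which the fibre is $X$. This proves the first assertion. The second follows from it and from Propositions \ref{family} and \ref{unique}.
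\end{proof}

No generality is required of the cubic or of the point. In particular $X$ is not assumed to contain a good surface, even over $\bar k$.

\section{Applications to real, finite and local fields, and to group actions}

\subsection{Real cubic fourfolds}
Let $X$ be a real cubic fourfold and let $c$ be the complex conjugation. Denote by $M_-$ the sublattice of $H^4(X(\CC),\ZZ)$ on which $c^*=-1$. Here $U$ is the hyperbolic plane, and $A_2$, $E_8$ are positive definite. We use two known facts.

First, by the classification of Finashin and Kharlamov \cite{FK1,FK2}, the lattice $M_-$ determines $X$ up to deformation and real projective equivalence. Exactly one class has disconnected real locus, namely the one with $M_-\simeq U(2)\oplus E_8(2)$.

Second, if $Y$ is a real K3 surface without real points, then the $c^*$-invariant sublattice of $H^2(Y(\CC),\ZZ)$ is $U(2)\oplus E_8(-2)$, see \cite{Nikulin}.

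\begin{thm}\label{real}
For a real marked cubic fourfold $(X,\gamma)$ of discriminant $26$, $38$ or $42$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is $\RR$-rational;
\item $X(\RR)$ is connected;
\item the associated K3 surface $Y=Y(X,\gamma)$ has a real point.
\end{enumerate}
\end{thm}
\begin{proof}
The number of components of the real locus is a birational invariant of smooth projective varieties, so (i) implies (ii). Theorem \ref{main} shows that (iii) implies (i).

Suppose that $Y(\RR)=\emptyset$. Because of the Tate twists, the Galois involution acts as $c^*$ on $L_X$ and as $-c^*$ on $L_Y$. It fixes $h^2$, $\gamma$ and $H$. Hence its $(-1)$-eigenlattice in $L_X$ is $M_-$, and its $(-1)$-eigenlattice in $L_Y$ is the whole $c^*$-invariant part of $H^2(Y(\CC),\ZZ)$. The map $\varphi$ identifies the two, reversing the sign of the intersection form. Thus $M_-\simeq U(2)\oplus E_8(2)$, and $X(\RR)$ is disconnected.
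\end{proof}

\begin{ex}
There are irrational real marked cubics of discriminant $42$. Start from the involution $c^*$ of a cubic with disconnected real locus, and let $M_+$ be its invariant lattice in the primitive cohomology. It is even of signature $(11,1)$, and it has the discriminant form of $A_2\oplus U(2)\oplus E_8(2)$. By \cite[Corollary 1.13.3]{Nikulin} it is isomorphic to this lattice. Let $\kappa\in M_+$ be the sum of a root of $A_2$ and of a vector of square $12$ in $U(2)$, so that $\kappa^2=14$.

Choose very general vectors $\omega_+\in\kappa^\perp\subset M_+\otimes\RR$ and $\omega_-\in M_-\otimes\RR$ with $\omega_+^2=\omega_-^2<0$. The only integral classes in the primitive cohomology orthogonal to $\omega_++i\omega_-$ are the multiples of $\kappa$. By \cite{Laza,Looijenga}, this vector is the period of a smooth cubic $X$, and by the Torelli theorem \cite{Voisin} the involution $c^*$ is induced by a real structure on $X$. The class $3h^2+\kappa$ is a real marking, and $X(\RR)$ is disconnected.
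\end{ex}

\subsection{Finite fields and completions of number fields}
By the Weil bounds, a K3 surface over $\mathbb F_q$ has at least $1+q^2-22q$ rational points. So it has one if $q\ge23$.

\begin{cor}
Let $(X,\gamma)$ be a marked cubic fourfold of discriminant $26$, $38$ or $42$ over a number field $k$. Then $X$ is rational over $k_v$ for all but finitely many places $v$. More precisely, this holds whenever $Y(X,\gamma)$ has good reduction at $v$ and the residue field has at least $23$ elements.
\end{cor}
\begin{proof}
At such a place $Y(X,\gamma)$ has a $k_v$-point by Hensel's lemma, and Theorem \ref{main} applies.
\end{proof}

\begin{thm}\label{finite}
There is an absolute constant $p_0$ such that every marked cubic fourfold of discriminant $26$, $38$ or $42$ over a finite field $k$ of characteristic $p>p_0$ is $k$-rational.
\end{thm}
\begin{proof}
The construction of $\mathcal T_d$ in Subsection \ref{parameter} makes sense over $\ZZ[1/n]$, and for a suitable $n$ the family $\mathcal Y\to\mathcal T_d$ extends to a family of K3 surfaces over this scheme. We enlarge $n$ so that in all fibres numerically trivial line bundles on $F(X)$ are trivial.

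The Beauville--Donagi relations, which compute the Hilbert polynomial of $\alpha(\gamma)$, hold in $\ell$-adic cohomology by smooth proper base change. Therefore a marked cubic over a finite field $k$ of characteristic prime to $n$ defines a point $t\in\mathcal T_d(k)$.

By Theorem \ref{main}, the pull-back of the universal cubic to $\mathcal Y$ has rational fibre at every point $y$ of characteristic zero. A birational map at $y$ spreads out to fibrewise birational maps over a dense open subset of the closure of $y$ in the $\ZZ[1/n]$-scheme $\mathcal Y$. By Noetherian induction, finitely many of these locally closed subsets cover $\mathcal Y_\QQ$. The complement of their union is constructible and has no point of characteristic zero, so it lies over finitely many primes. Take $p_0\ge23$ larger than these primes and than $n$. For $p>p_0$ the K3 surface $\mathcal Y_t$ has a $k$-point, and so $X$ is $k$-rational.
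\end{proof}

\subsection{Finite group actions on complex cubic fourfolds}
Let a finite group $G$ act on a complex marked cubic $(X,\gamma)$, fixing $\gamma$. It acts trivially on the discriminant group of $L_X$. So the action on $L_X\simeq L_Y$ extends to the second cohomology of $Y=Y(X,\gamma)$, and by the Torelli theorem it comes from an action on $(Y,H)$.

\begin{cor}\label{equivariant}
If $G$ has a fixed point on $Y$, then its action on $X$ is stably linearizable. More precisely, for every faithful representation $V$ of $G$ there is an equivariant birational map $X\times V\map\PP^4\times V$, where $G$ acts trivially on $\PP^4$.

The hypothesis holds if $G$ is cyclic and a generator does not act as $-1$ on $H^{3,1}(X)$.
\end{cor}
\begin{proof}
Choose a finitely generated field $k_0\subset\CC$ over which all the data are defined, and extend its inclusion to an embedding $k_0(V)\subset\CC$. Put $k=k_0(V)^G$, and twist $X$ and $Y$ by the Galois extension $k_0(V)/k$. Since $\varphi$ is $G$-equivariant, the twisted K3 surface is associated to the twisted cubic over $k$, and the fixed point gives a $k$-point on it. By Theorem \ref{main} the twisted cubic is $k$-rational. It is the generic fibre of $(X\times V)/G\to V/G$, so pulling back to $V$ we get the required map.

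Finally, if a generator of $G$ acts on $H^{3,1}(X)\simeq H^{2,0}(Y)$ as $\zeta$, then its holomorphic Lefschetz number on $Y$ is $1+\bar\zeta$. This is nonzero for $\zeta\ne-1$.
\end{proof}

\end{document}
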